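\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\UU}{\mathcal U}
\newcommand{\HH}{\mathcal H_+}
\newcommand{\db}{\bar\partial}
\newcommand{\Db}{\overline D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wind}{\operatorname{wind}}

\title[A Short Proof of the Strict Dirichlet P\'olya Inequality]{A Short Proof of the Strict Dirichlet P\'olya Inequality for Simply Connected Planar Domains}
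\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tang and Wang that $|\Omega|\lambda_j(\Omega)>4\pi j$ for every bounded simply connected planar domain. Dirichlet test functions are used as source terms in a finite system of Cauchy--Riemann equations. Integration by parts shows that a boundary quadratic form is nonnegative on the solutions, and the classical index formula for Toeplitz operators then bounds the number of test functions by the area. Strictness follows from an elementary estimate that is uniform under conformal exhaustion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a bounded domain $\Omega\subset\mathbb R^2$, let $0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ be the eigenvalues of the Dirichlet Laplacian, listed according to multiplicity, and put
\[
N_D^{\le}(E)=\#\{j\ge1:\lambda_j(\Omega)\le E\}.
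\]
We shall use the eigenvalues only through the min--max formula
\begin{equation}\label{eq:minmax}
\lambda_j(\Omega)=\inf_{\substack{\UU\subset C_c^\infty(\Omega)\\ \dim\UU=j}}\ \max_{0\ne u\in\UU}\frac{\int_\Omega|\nabla u|^2}{\int_\Omega|u|^2},
\end{equation}
which requires no regularity of the boundary.

By Weyl's law \cite{Weyl}, $N_D^{\le}(E)\sim|\Omega|E/(4\pi)$ as $E\to\infty$. P\'olya \cite{Polya54} predicted that this asymptotic expression is an upper bound at all energies.

\begin{conjecture}[P\'olya's conjecture, planar Dirichlet case]
The inequality $|\Omega|\lambda_j(\Omega)\ge4\pi j$ holds for all bounded planar domains $\Omega$ and all $j\ge1$.
\end{conjecture}

Tiling domains were treated by P\'olya himself \cite{Polya61}, and the disk by Filonov, Levitin, Polterovich, and Sher \cite{FLPS}. In October 2026, Tang and Wang \cite{TW} settled the simply connected case, with strict inequality. Their proof follows the eigenphases of a unitary operator on $\ell^2$ along a growing family of domains. It connects these phases with the Dirichlet spectrum through Herglotz waves, the poles of the Dirichlet-to-Neumann map, and a Cayley transform, and it counts them by spectral flow and a Ky Fan estimate.

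Baur \cite{BaurJordan} has since condensed this argument and refined it to an exact formula for $N_D^{\le}(E)$ on rectifiable Jordan domains. His proof also uses a growing family of domains, Herglotz approximation, and paths of unitary operators on $\ell^2$. For the disk alone there are elementary proofs by Baur \cite{BaurDisk} and Speciel \cite{Speciel}. The Neumann counterpart is the subject of \cite{TWN}.

Our aim is a simpler proof of the theorem of \cite{TW} in its full generality.

\begin{theorem}[Tang--Wang]\label{thm:main}
If $\Omega\subset\mathbb R^2$ is a nonempty bounded simply connected domain, then
\begin{equation}\label{eq:strict}
|\Omega|\lambda_j(\Omega)>4\pi j\qquad(j\ge1).
\end{equation}
Equivalently, $N_D^{\le}(E)<|\Omega|E/(4\pi)$ for all $E>0$.
\end{theorem}

\begin{remark}
The proof gives two further results with almost no extra work. The gap in \eqref{eq:strict} has a positive lower bound depending only on $j$ (Remark~\ref{rmk:uniform}). Also, the magnetic bound of Frank, Loss, and Weidl \cite{FLW} for tiling domains holds on all bounded simply connected domains (Remark~\ref{rmk:magnetic}).
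\end{remark}

The argument takes place on one domain at one energy, which we scale to be $E=4$. The goal is then to show that a space of test functions with Rayleigh quotients below $4$ has dimension less than $|\Omega|/\pi$. Apart from \eqref{eq:minmax} and basic real and complex analysis, we use one outside result, the index formula for Toeplitz operators with continuous matrix symbols.

Section~\ref{sec:form} introduces two first-order operators $D,\Db$ on $\C^n$-valued functions, whose commutator is the projection onto the first basis vector $e_0$. They define a boundary form $b$, which we compute in two ways:
\[
b[f]=\int_\Omega\bigl(|Df|^2+|f_0|^2-|\Db f|^2\bigr)
=\pi\sum_{m\in\mathbb Z}\bigl\langle\hat h(m),(m+\Theta)\hat h(m)\bigr\rangle.
\]
Here $h$ is the boundary value of $f$ in a suitable unitary frame, and $\Theta$ is a Hermitian matrix with spectrum in $[0,1)$. The winding number of the frame shows that $d=|\Omega|/\pi-\tr\Theta$ is an integer.

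Section~\ref{sec:index} contains the main step. We solve $\Db f=ue_0$, where $u$ is a test function. The first expression for $b$ is then nonnegative. If the test space had dimension greater than $d$, the index formula would give a nonzero solution for which $h$ has only negative frequencies, and the second expression would be negative. Hence the dimension is at most $d\le|\Omega|/\pi$, which already yields the non-strict inequality.

In Section~\ref{sec:proof} we bound the remainder $\tr\Theta$ from below, independently of $n$ and of the regularity of the boundary. Theorem~\ref{thm:main} follows in Subsection~\ref{sec:completion}.

\subsection*{Relation to earlier work}
The boundary transport built from a shift, and the discovery that its rank-one commutator produces the Weyl coefficient, are due to Tang and Wang \cite{TW}. Our transport is a finite-dimensional version of theirs, and we too finish by conformal exhaustion. The integer $d$ is the analogue of the right-hand side of Baur's formula \cite{BaurJordan}, which we do not reprove. Our truncation of the shift amounts to adding a weak magnetic field and working at a Landau level; Baur \cite{BaurDisk} reached P\'olya's inequality for the disk through this limit, by separation of variables.

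Lemma~\ref{lem:energy} is an identity of Bochner--Kodaira type, as used in H\"ormander's $L^2$ method \cite{Hormander}. The restriction to negative frequencies is an Atiyah--Patodi--Singer boundary condition \cite{APS}. In the scalar setting, Fournais, Frank, Goffeng, Kachmar, and Sundqvist \cite{FFGKS} combined a reduction to the boundary with index theory to bound from below the number of negative eigenvalues of Pauli operators with Neumann or Robin conditions. The step that appears to be new here is the use of Dirichlet test functions as sources for the matrix equation. It replaces both the resonance analysis and the phase counting of \cite{TW,BaurJordan}. No result of those two papers is used below.

\subsection*{Statement on AI usage}
This paper, including its proofs, was produced by the AI system Claude. It has not been formally verified.

\section{The boundary form and the area identity}\label{sec:form}

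We identify $\mathbb R^2$ with $\C$, denote the unit disk and circle by $\D$ and $\T$, and put $\partial=\frac12(\partial_x-i\partial_y)$ and $\db=\frac12(\partial_x+i\partial_y)$. Until Subsection~\ref{sec:completion} we assume that
\begin{equation}\label{eq:analytic}
\Omega=F(\D),\qquad F\text{ holomorphic and injective near }\overline\D,
\end{equation}
and we parametrize $\partial\Omega$ by $\gamma(\theta)=F(e^{i\theta})$. The inner product of $\C^n$ is linear in its second argument, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

\subsection{A finite shift with a rank-one commutator}

Fix $n\ge1$. Let $e_0,\ldots,e_{n-1}$ be the standard basis of $\C^n$, and let $P_0$ be the orthogonal projection onto $\C e_0$. Define a weighted shift by
\[
Se_l=s_le_{l+1},\qquad s_l=\sqrt{1-\tfrac{l+1}{n}}\qquad(0\le l\le n-1),
\]
so that $Se_{n-1}=0$. Since $s_0^2=1-\frac1n$ and $s_l^2-s_{l-1}^2=-\frac1n$, we have $[S^*,S]=P_0-\frac1nI$. A scalar term will cancel the multiple of the identity. Put
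\[
A(z)=S-\frac{z}{2n}I,\qquad D=\partial-A^*,\qquad \Db=\db+A.
\]
These operators act on functions $f=(f_0,\ldots,f_{n-1})$ with values in $\C^n$, and
\begin{equation}\label{eq:commutator}
\Db D-D\Db=[A^*,A]-\partial A-\db A^*=[S^*,S]+\tfrac1nI=P_0.
\end{equation}
The terms containing $A$ cancel in the product rules
\begin{equation}\label{eq:leibniz}
\partial\langle f,\varphi\rangle=\langle\Db f,\varphi\rangle+\langle f,D\varphi\rangle,\qquad
\db\langle f,\varphi\rangle=\langle Df,\varphi\rangle+\langle f,\Db\varphi\rangle.
\end{equation}
For $f\in C^\infty(\overline\Omega;\C^n)$, define the \emph{boundary form}
\[
b[f]=\frac1{2i}\oint_{\partial\Omega}\bigl(\langle f,Df\rangle\,dz+\langle f,\Db f\rangle\,d\bar z\bigr).
\]

\begin{lemma}\label{lem:energy}
Every $f\in C^\infty(\overline\Omega;\C^n)$ satisfies
\begin{equation}\label{eq:energy}
b[f]=\|Df\|^2+\|f_0\|^2-\|\Db f\|^2.
\end{equation}
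If $\Db f=0$, then moreover
\begin{equation}\label{eq:subharmonic}
\Delta|f|^2=4\bigl(|Df|^2+|f_0|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:leibniz} and \eqref{eq:commutator},
\[
\db\langle f,Df\rangle-\partial\langle f,\Db f\rangle=|Df|^2-|\Db f|^2+|f_0|^2.
\]
By Stokes' theorem, the integral of the left side over $\Omega$ is $b[f]$. If $\Db f=0$, then $\langle f,Df\rangle=\partial|f|^2$, so the left side equals $\frac14\Delta|f|^2$.
\end{proof}

\subsection{Diagonalization by boundary transport}

For a function $h$ on $\T$, write $\hat h(m)=\frac1{2\pi}\int_0^{2\pi}h(\theta)e^{-im\theta}\,d\theta$. The winding number of a loop in $\C\setminus\{0\}$ about the origin is denoted by $\wind$.

\begin{lemma}\label{lem:boundary}
There are a smooth loop $G:\T\to U(n)$ and a Hermitian matrix $\Theta$ with spectrum in $[0,1)$ such that, for every $f\in C^\infty(\overline\Omega;\C^n)$,
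\begin{equation}\label{eq:fourier}
b[f]=\pi\sum_{m\in\mathbb Z}\bigl\langle\hat h(m),(m+\Theta)\hat h(m)\bigr\rangle,
\qquad h=G^{-1}(f\circ\gamma).
\end{equation}
The integer $d=-\wind\det G$ satisfies
\begin{equation}\label{eq:area}
d+\tr\Theta=\frac{|\Omega|}{\pi}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $K(\theta)=\gamma'A(\gamma)^*-\overline{\gamma'}A(\gamma)$ is skew-Hermitian and $2\pi$-periodic. By the chain rule,
\[
b[f]=\frac1{2i}\int_0^{2\pi}\bigl\langle f\circ\gamma,(\partial_\theta-K)(f\circ\gamma)\bigr\rangle\,d\theta.
\]
Let $W'=KW$ with $W(0)=I$. Then $W$ is unitary and $W(\theta+2\pi)=W(\theta)W(2\pi)$. Write $W(2\pi)=e^{-2\pi i\Theta}$, with $\Theta$ Hermitian and with spectrum in $[0,1)$, and set $G(\theta)=W(\theta)e^{i\theta\Theta}$. Then $G$ is smooth, unitary and $2\pi$-periodic, and $G'=KG+iG\Theta$. Hence
\[
(\partial_\theta-K)(Gh)=G(h'+i\Theta h),
\]
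and \eqref{eq:fourier} follows from Parseval's identity.

Since $\tr A(z)=-z/2$, we have $\tr K=-i\operatorname{Im}(\bar\gamma\gamma')$, whose integral over $[0,2\pi]$ is $-2i|\Omega|$. The logarithmic derivative of $\det G$ is $\tr K+i\tr\Theta$. Integrating it gives $\wind\det G=\tr\Theta-|\Omega|/\pi$.
\end{proof}

\section{Test functions and the Toeplitz index}\label{sec:index}

\subsection{The index formula}

Let $\HH\subset L^2(\T;\C^n)$ be the Hardy space of functions whose negative Fourier coefficients vanish, and let $\Pi$ be the orthogonal projection onto $\HH$. We identify elements of $\HH$ with their holomorphic extensions to $\D$. The following classical result is due to Gohberg and Krein \cite{GK}; see also \cite[Chapter~6]{BS}.

\begin{lemma}[\cite{GK}]\label{lem:GK}
If $a:\T\to GL_n(\C)$ is continuous, then the Toeplitz operator $T_a\Phi=\Pi(a\Phi)$ is Fredholm on $\HH$, and
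\[
\dim\ker T_a-\dim\operatorname{coker}T_a=-\wind\det a.
\]
\end{lemma}

We also need a standard regularity property: for smooth $a:\T\to GL_n(\C)$ and $\Phi\in\HH$,
\begin{equation}\label{eq:regularity}
T_a\Phi\in C^\infty(\T)\quad\Longrightarrow\quad\Phi\in C^\infty(\overline\D).
\end{equation}
Indeed, $\Phi=\Pi(a^{-1}T_a\Phi)+\Pi(a^{-1}\eta)$ with $\eta=(I-\Pi)(a\Phi)$. The first term is smooth. For $m\ge0$, the $m$th Fourier coefficient of the second term is $\sum_{p<0}\widehat{a^{-1}}(m-p)\hat\eta(p)$, which decays faster than any power of $m$.

\subsection{Counting test functions}

The equation $\Db f=ue_0$ can be solved explicitly. The matrix function
\[
g(z)=\exp\Bigl(\frac{|z|^2}{2n}I-\bar zS\Bigr)
\]
satisfies $\db g=-Ag$, and so $\Db(g\psi)=g\,\db\psi$ for every smooth $\psi$. For $u\in C_c^\infty(\Omega)$, let $v_u$ be the convolution of $ug^{-1}e_0$ with $1/(\pi z)$. It is smooth on $\C$, depends linearly on $u$, and satisfies $\db v_u=ug^{-1}e_0$. Thus, for every $\Phi\in\HH\cap C^\infty(\overline\D)$, the function
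\begin{equation}\label{eq:solution}
f=g\,(\Phi\circ F^{-1}+v_u)\in C^\infty(\overline\Omega;\C^n)
\qquad\text{satisfies}\qquad\Db f=ue_0.
\end{equation}
Its boundary value in the frame $G$ is
\begin{equation}\label{eq:symbol}
h=a\,(\Phi+v_u\circ\gamma),\qquad\text{where }a=G^{-1}(g\circ\gamma).
\end{equation}
Because $\det g=e^{|z|^2/2}$ is positive, $\wind\det a=d$.

\begin{proposition}\label{prop:count}
Let $\UU\subset C_c^\infty(\Omega)$ be a complex subspace of dimension $j$ such that
\begin{equation}\label{eq:test}
\Bigl\|\partial u+\frac{\bar z}{2n}u\Bigr\|<\|u\|\qquad(0\ne u\in\UU).
\end{equation}
Then $j\le d$. In particular, $j\le|\Omega|/\pi$.
\end{proposition}

\begin{proof}
Suppose that $j>d$. By Lemma~\ref{lem:GK}, the operator
\[
\HH\oplus\UU\longrightarrow\HH,\qquad(\Phi,u)\longmapsto T_a\Phi+\Pi\bigl(a\,(v_u\circ\gamma)\bigr),
\]
has index $j-d>0$, since its second term has finite rank. Choose $(\Phi,u)\ne0$ in its kernel. By \eqref{eq:regularity}, $\Phi$ is smooth, so \eqref{eq:solution} defines a solution $f$. The function $h$ in \eqref{eq:symbol} satisfies $\Pi h=0$. As $m+\Theta$ is negative definite for $m\le-1$, formula \eqref{eq:fourier} gives
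\begin{equation}\label{eq:negative}
b[f]\le0,\qquad\text{with equality only if }h=0.
\end{equation}

If $u=0$, then $h=a\Phi\ne0$, whereas $b[f]\ge0$ by \eqref{eq:energy}. This contradicts \eqref{eq:negative}.

If $u\ne0$, we use the zeroth component of $\Db f=ue_0$, which reads $\db f_0-\frac z{2n}f_0=u$. Multiplying by $\bar u$ and integrating by parts, we find
\[
\|u\|^2=-\int_\Omega\overline{\Bigl(\partial u+\frac{\bar z}{2n}u\Bigr)}\,f_0
\le\Bigl\|\partial u+\frac{\bar z}{2n}u\Bigr\|\,\|f_0\|.
\]
By \eqref{eq:test}, this forces $\|f_0\|>\|u\|$. Then \eqref{eq:energy} gives $b[f]\ge\|f_0\|^2-\|u\|^2>0$, which again contradicts \eqref{eq:negative}.

Hence $j\le d$. The last assertion follows from \eqref{eq:area}, since $\tr\Theta\ge0$.
\end{proof}

\section{Proof of the strict Dirichlet P\'olya inequality}\label{sec:proof}

\subsection{A uniform lower bound for the remainder}

Strictness has to survive both the exhaustion of the domain and the limit $n\to\infty$. We therefore need a lower bound for $\tr\Theta$ that is uniform in both. It comes from repeating the index count with the zero frequency allowed.

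\begin{proposition}\label{prop:remainder}
For $j\ge1$ and $\rho>0$ there is $c=c(j,\rho)>0$ with the following property. If $\Omega$ is as in \eqref{eq:analytic}, with $F(0)=0$ and $\rho\D\subset\Omega$, and if $n\ge2j$ and $d\ge j$, then
\[
|\Omega|\ge\pi(j+c).
\]
\end{proposition}

\begin{proof}
We shall take $c\le1$, so we may assume that $|\Omega|<\pi(j+1)$. Then $d=j$ by \eqref{eq:area}, and it remains to bound $\tr\Theta$ from below. The letter $C$ denotes constants depending only on $j$ and $\rho$.

Fix $\chi_1\in C_c^\infty(\D)$ with integral $1$, and put $\omega=\rho\D$ and $\chi(z)=\rho^{-2}\chi_1(z/\rho)$. Poincar\'e's inequality, rescaled and applied to each component, gives an absolute constant $C_0$ such that
\begin{equation}\label{eq:poincare}
\Bigl\|f-\int\chi f\Bigr\|_{L^2(\omega)}\le C_0\rho\,\|\nabla f\|_{L^2(\omega)}
\qquad\bigl(f\in H^1(\omega;\C^n)\bigr).
\end{equation}
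After decreasing $\rho$, we may assume that $\rho\le1$ and $12C_0\rho\le1$.

\medskip
\noindent\emph{Step 1: a solution on which $b$ is small.}
The determinant of $e^{-i\theta}a$ has winding number $j-n$. By Lemma~\ref{lem:GK} and \eqref{eq:regularity}, the kernel of $T_{e^{-i\theta}a}$ has dimension at least $n-j$ and consists of smooth functions. It therefore contains some $\Phi\ne0$ for which $f=g\,(\Phi\circ F^{-1})$ satisfies the $n-j-1$ linear conditions
\begin{equation}\label{eq:moments}
\int\chi f_l=0\qquad(j<l\le n-1).
\end{equation}
We have $\Db f=0$, and $h=a\Phi$ has $\hat h(m)=0$ for all $m\ge1$. Put
\[
M(r)=\frac1{2\pi}\int_0^{2\pi}\bigl|f(F(re^{i\theta}))\bigr|^2\,d\theta\qquad(0<r\le1).
\]
Then $M(1)=\sum_m|\hat h(m)|^2>0$. Writing $b=b[f]$, we obtain from \eqref{eq:energy} and \eqref{eq:fourier}
\begin{equation}\label{eq:small}
\|Df\|^2+\|f_0\|^2=b\le\pi\bigl\langle\hat h(0),\Theta\hat h(0)\bigr\rangle\le\pi M(1)\tr\Theta.
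\end{equation}
It now suffices to prove that $M(1)\le Cb$, since this gives $\tr\Theta\ge1/(\pi C)$.

\medskip
\noindent\emph{Step 2: an estimate near the origin.}
For $0\le l<j$, the definition of $D$ says that
\[
s_lf_{l+1}=\partial f_l+\frac{\bar z}{2n}f_l-(Df)_l,
\]
and $s_l^2\ge\frac12$ because $n\ge2j$. Both $\|f_0\|$ and $\|Df\|$ are at most $\sqrt b$. Induction on $l$ therefore gives $\|f_l\|_{H^{-l}(\omega)}\le C\sqrt b$ for $0\le l\le j$, where $H^{-l}(\omega)$ is the dual of $H_0^l(\omega)$. Testing against $\chi$, and using \eqref{eq:moments} for the remaining components, we get
\[
\Bigl|\int\chi f\Bigr|\le C\sqrt b.
\]
On $\omega$ the matrix $A$ has operator norm at most $2$. Since $\partial f=Df+A^*f$ and $\db f=-Af$, it follows that $|\nabla f|\le2|Df|+6|f|$ there. Thus \eqref{eq:poincare} yields
\[
\|f\|_{L^2(\omega)}\le C\sqrt b+\tfrac12\|f\|_{L^2(\omega)}.
\]
We absorb the last term. As $|f|^2$ is subharmonic by \eqref{eq:subharmonic}, the mean value inequality gives
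\begin{equation}\label{eq:local}
|f(z)|^2\le Cb\qquad(|z|\le\rho/2).
\end{equation}

\medskip
\noindent\emph{Step 3: passage to the boundary.}
Write $F(w)=\sum_{p\ge1}\alpha_pw^p$. Then $\sum_pp|\alpha_p|^2=|\Omega|/\pi<j+1$, so the Cauchy--Schwarz inequality gives $|F(w)|^2\le(j+1)|w|^2/(1-|w|^2)$. Hence there is $\delta=\delta(j,\rho)\in(0,1)$ such that $|F(w)|\le\rho/2$ for $|w|=\delta$, and \eqref{eq:local} implies $M(\delta)\le Cb$. By the divergence theorem, a conformal change of variables, and \eqref{eq:subharmonic},
\[
rM'(r)=\frac1{2\pi}\int_{F(r\D)}\Delta|f|^2\le\frac2\pi\,b.
\]
Consequently $M(1)\le M(\delta)+\frac2\pi b\log(1/\delta)\le Cb$, as required.
\end{proof}

\subsection{Conformal exhaustion and completion of the proof}\label{sec:completion}

We now drop the assumption \eqref{eq:analytic}. Since test functions have compact support, no convergence theorem for eigenvalues is needed.

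\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $j\ge1$. The product $|\Omega|\lambda_j(\Omega)$ is invariant under dilations and translations. We may thus assume that $\lambda_j(\Omega)=4$ and that $\rho\overline\D\subset\Omega$ for some $\rho>0$. Let $c=c(j,\rho)$ be the constant of Proposition~\ref{prop:remainder}.

Let $t>1$, so that $\lambda_j(t\Omega)<4$. By \eqref{eq:minmax}, there are a $j$-dimensional space $\UU\subset C_c^\infty(t\Omega)$ and a number $\sigma<1$ such that
\[
\|\partial u\|_{L^2}=\tfrac12\|\nabla u\|_{L^2}\le\sigma\|u\|_{L^2}\qquad(u\in\UU).
\]
The equality here is an integration by parts. Let $F_t:\D\to t\Omega$ be a Riemann map with $F_t(0)=0$. For $r<1$ close enough to $1$, the domain $\Omega'=F_t(r\D)$ contains $\rho\overline\D$ and the supports of all functions in $\UU$. It satisfies \eqref{eq:analytic} with $F(w)=F_t(rw)$.

Choose $n\ge2j$ so large that $|z|/(2n)<1-\sigma$ on $\overline{\Omega'}$. Then \eqref{eq:test} holds, and Proposition~\ref{prop:count}, applied to $\Omega'$, gives $d\ge j$. By Proposition~\ref{prop:remainder},
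\[
t^2|\Omega|\ge|\Omega'|\ge\pi(j+c).
\]
The constant $c$ does not depend on $t$. Letting $t$ decrease to $1$, we conclude that
\begin{equation}\label{eq:gap}
|\Omega|\lambda_j(\Omega)=4|\Omega|\ge4\pi(j+c)>4\pi j.
\end{equation}

For the counting function, let $E>0$ and $j=N_D^{\le}(E)$. There is nothing to prove if $j=0$, and otherwise $4\pi j<|\Omega|\lambda_j(\Omega)\le|\Omega|E$. Conversely, the counting inequality at $E=\lambda_j(\Omega)$ implies \eqref{eq:strict}.
\end{proof}

\begin{remark}\label{rmk:uniform}
By a theorem of Makai and Hayman \cite{Makai,Hayman}, there is an absolute constant $\kappa>0$ such that every simply connected planar domain of inradius $R$ satisfies $\lambda_1\ge\kappa/R^2$. In the proof above $\lambda_1(\Omega)\le4$, so we may take $\rho=\sqrt\kappa/4$. Hence \eqref{eq:gap} holds with a constant $c>0$ that depends only on $j$.
\end{remark}

\begin{remark}\label{rmk:magnetic}
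Let $H_B=\bigl(-i\nabla+\frac B2(-y,x)\bigr)^2$, with $B>0$, be the magnetic Dirichlet Laplacian on a bounded simply connected domain $\Omega$. For $u\in C_c^\infty(\Omega)$, integration by parts gives
\[
4\Bigl\|\partial u+\frac B4\bar zu\Bigr\|^2=\langle u,H_Bu\rangle_{L^2}-B\|u\|^2.
\]
Given $n\ge1$, rescale so that $B=2/n$. Then \eqref{eq:test} says exactly that the Rayleigh quotient of $H_B$ is less than $(2n+1)B$ on $\UU$. Applying Proposition~\ref{prop:count} to a domain $\Omega'\subset\Omega$ that satisfies \eqref{eq:analytic} and contains the supports, we obtain
\[
\#\{\text{eigenvalues of }H_B\text{ below }(2n+1)B\}\le n\,\frac{B|\Omega|}{2\pi}.
\]
This bound was proved for tiling domains in \cite{FLW} and for disks in \cite{BaurDisk}.
\end{remark}

\end{document}
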